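\documentclass[oneside,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\norm}[1]{\|#1\|}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
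\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title{On Mandelbrot cascades with arbitrary matrix weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,\dots,A_N$ be a random family of real $d\times d$ matrices and $v$ a vector with $\E\sum_i A_iv=v$. We give a necessary and sufficient condition for the associated Mandelbrot cascade to converge in $L^p$, for each $p\ge1$. This decides when the smoothing transform has a fixed point with mean $v$ and finite $p$-th moment. No invariant cone, irreducibility or invertibility is assumed, and the moment hypotheses are weaker than those under which Buraczewski, Damek, Guivarc'h and Mentemeier treated matrices preserving a cone. For irreducible weights we express the condition through the growth function of the moments of matrix products, including all boundary cases. For reducible square integrable weights it becomes a system of inequalities between the exponents of the irreducible factors, except in one critical configuration, where we show that these exponents do not determine the answer.
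\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cascades and the smoothing transform}
Let $V=\R^d$ carry the Euclidean norm $|\cdot|$, and let $\norm{\cdot}$ be the operator norm. Let $(A_1,\dots,A_N)$ be a random finite family in $\End(V)$. The smoothing transform $T$ sends the law of a random vector $Z$ to the law of
\[
\sum_{i=1}^N A_iZ_i,
\]
where the $Z_i$ are independent copies of $Z$, independent of the family. The mean $v$ of an integrable fixed point satisfies
\begin{equation}\label{eq:mean}
\E\sum_{i=1}^N A_iv=v .
\end{equation}
Conversely, fix $v\neq0$ satisfying \eqref{eq:mean}. Build a Galton--Watson tree by giving each vertex $u$ an independent copy $(A_1(u),\dots,A_{N(u)}(u))$ of the family, and put
\[
L_\emptyset=\Id,\qquad L_{ui}=L_uA_i(u),\qquad Y_n=\sum_{|u|=n}L_uv .
\]
The Mandelbrot cascade $Y_n$ is a martingale for the $\sigma$-fields $\F_n$ generated by the families at the vertices $|u|<n$. The basic question is whether it converges in mean. If so, its limit $Y$ is a fixed point of $T$ with $\E Y=v$.

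For nonnegative scalars the answer is due to Kahane and Peyri\`ere \cite{KP} and Biggins \cite{Bi77}; see also Durrett and Liggett \cite{DL} and Lyons \cite{Ly}. Buraczewski, Damek, Guivarc'h and Mentemeier \cite{BDGM} extended it to i.i.d.\ matrices, independent of $N\ge2$, with $\E\norm{A_1}<\infty$ and $\E N^2<\infty$. Their matrices preserve a proper cone and its interior, and some product of them is strictly positive. With
\[
\kappa(s)=\lim_{n\to\infty}\big(\E\norm{A_1\cdots A_n}^s\big)^{1/n},
\]
they proved that $\E Y=v$ if and only if $\kappa'(1^-)<0$, and they studied the moments of $Y$. Dependent nonnegative matrices were considered by Huang \cite{Hu} and Mentemeier \cite{Me}. For such matrices Grama, Mentemeier and Xiao \cite{GMX} obtained a necessary and sufficient condition under the Furstenberg--Kesten hypothesis that the entries of each matrix are uniformly comparable.

Without a cone there are cancellations, and the martingale need not be bounded in $L^1$. For complex scalars, sufficient conditions were given by Biggins \cite{Bi92} and by Barral, Jin and Mandelbrot \cite{BJM}. Kolesko and Meiners \cite{KM} treated the boundary of Biggins' region, and extended their convergence theorem to similarity matrices. Iksanov, Liang and Liu \cite{ILL} characterized $L^p$ convergence of complex scalar cascades for $p\ge2$, obtained partial results for $1<p<2$, and left $p=1$ open. Sufficient conditions for complex matrices can be found in \cite{Hu}.

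Here we remove every geometric hypothesis from the existence theorem of \cite{BDGM}, without strengthening its moment hypotheses. The weights are arbitrary real matrices (hence also complex ones) and may be dependent. We do not consider the tail asymptotics of \cite{BDGM}.

\subsection{Ad-hoc version of the main result}
Put $B=Y_1-v$. The fluctuations of $Y_n$ lie in the smallest subspace $W$ that contains the support of $B$ and is invariant under the weights. Write $\norm{g}_W$ for the norm of the restriction of $g$ to $W$. In the probabilistic setting of \cite{BDGM}, and for $p=1$, our result reads as follows.

\begin{thm}\label{thm:adhoc}
Let $A_1,A_2,\dots$ be i.i.d.\ real matrices, independent of $N$. Assume $\E\norm{A_1}<\infty$, $\E N^2<\infty$, \eqref{eq:mean} and $W\ne\{0\}$. Put $S_n=A_1\cdots A_n$ and let $B'$ be an independent copy of $B$. Then $Y_n$ converges in $L^1$ if and only if the sequence $(A_n)$ has a stopping time $1\le\tau\le\infty$ with
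\[
\E\big[(\E N)^\tau\norm{S_\tau}_W;\ \tau<\infty\big]<1,\qquad
\E\sum_{0\le n<\tau}(\E N)^n\min\big(|S_nB'|^2,|S_nB'|\big)<\infty .
\]
Suppose in addition that the law of $A_1$ leaves no nontrivial subspace invariant, and let $\alpha=\inf\{s>0:\E N\,\kappa(s)\le1\}$. Then this condition is equivalent to
\[
1<\alpha<2,\qquad\text{or}\qquad \alpha=1\ \text{ and }\ \kappa'(1^-)<0 .
\]
\end{thm}

In the setting of \cite{BDGM} one has $\E N\,\kappa(1)=1$, and the last display reduces to $\kappa'(1^-)<0$. For reducible weights, on the other hand, $\kappa$ does not decide the question.

\begin{ex}\label{ex:intro}
For $0<a\le b$ let $\eta(a,b)$ be a lognormal variable with $2\E\eta^s=2^{(s-a)(s-b)/(ab)}$. Take $d=3$, $N=2$, $v=(0,0,1)$, and let $A_1,A_2$ be independent copies of
\[
\begin{pmatrix}G&\zeta\\0&1/2\end{pmatrix},
\]
where $G$ is a random $2\times2$ matrix and $\zeta$ is an independent standard Gaussian vector. Then $W=\R^2\times\{0\}$. With independent $\eta_1=\eta(1.2,1.4)$ and $\eta_2=\eta(1.6,1.8)$, consider
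\[
G=\begin{pmatrix}\eta_1&1\\0&\eta_2\end{pmatrix}
\qquad\text{and}\qquad
G=\begin{pmatrix}\eta_1&0\\1&\eta_2\end{pmatrix}.
\]
Both choices give the same $\kappa$, and $\E N\,\kappa(s)>1$ for all $s>0$. By Theorem \ref{thm:red} below, the first cascade converges in $L^p$ for $1\le p<1.4$, while the second does not converge in $L^1$. A similar mechanism lies behind the anomalous speeds of reducible branching random walks \cite{Bi12}.
\end{ex}

\section{Statement of main results and notation}

\subsection{Notation and hypotheses}
From now on $N,A_1,A_2,\dots$ may be dependent. Let $\mu=\E\sum_{i\le N}\delta_{A_i}$ and write $\mu^n$ for its $n$-fold product. A \emph{word} is a finite, possibly empty, sequence $(a_1,\dots,a_n)$ in $\supp\mu$, and its product is $S_n=a_1\cdots a_n$. The expected sum, over the vertices of generation $n$, of a nonnegative function of the weights along the ancestral line equals the $\mu^n$-integral of that function. We write $\theta$ for the shift on $\Omega=(\supp\mu)^\N$. Stopping times are defined on $\Omega$, refer to the coordinate filtration, and take values in $\{1,2,\dots,\infty\}$. The letters $c,C$ denote positive constants, and $x\asymp y$ means $cx\le y\le Cx$.

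\subsubsection{Geometric notions}
Let $\Gamma$ be the set of products of words. The space $W$ is the span of $\Gamma\supp B$. If $W=\{0\}$ then $Y_n=v$, so we assume $W\neq\{0\}$ except in Theorem \ref{thm:cone}.

A \emph{factor} $\rho$ of $V$ (or of $W$) is the action of $\Gamma$ on an irreducible quotient of two invariant subspaces of $V$ (or of $W$). Thus the factors are the diagonal blocks of a finest block triangular form. Using the quotient norm, we put $\norm g_\rho=\norm{\rho(g)}$. For a factor of $W$ we have $\norm g_\rho\le\norm g_W$. A factor is \emph{null} if it vanishes on $\supp\mu$.

Let $\rho_1,\rho_2,\dots$ be the finitely many non-isomorphic factors of $W$; as a subscript, $\rho_j$ is abbreviated to $j$. Let $\cA\subset\End(W)$ be the algebra spanned by $\Gamma$ and let $\cJ$ be its radical, so that $\cJ^d=0$. By the Wedderburn--Malcev theorem \cite[\S72]{CR},
\[
\cA=\cS\oplus\cJ,\qquad \cS=\bigoplus_j\cS_j ,
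\]
where $\cS$ is a subalgebra, unique up to conjugation, and $\cS_j\cong\rho_j(\cA)$ is simple. Let $\pi_j$ be the unit of $\cS_j$. We draw an \emph{arrow}
\[
i\to j\qquad\text{if}\qquad \pi_i\cJ\pi_j\neq\{0\}.
\]
For instance, the algebra of upper triangular $2\times2$ matrices has the single arrow $1\to2$.

\subsubsection{Moment assumptions}
Put $\xi=\sum_{i\le N}\norm{A_i}$. We always assume \eqref{eq:mean} and
\begin{equation}\tag{M1}
\E N<\infty,\qquad \E\xi<\infty,
\end{equation}
and for most statements also
\begin{equation}\tag{M2}
\E\sum_{i\neq j}\norm{A_i}\norm{A_j}<\infty .
\end{equation}
Both hold in the setting of Theorem \ref{thm:adhoc}; in particular (M2) requires no second moment of $A_1$. Let $\xi'=\xi-\max_i\norm{A_i}$. Since $\xi'\le\xi-\norm{A_i}$ for each $i$, the sum in (M2) is at least $\xi'^2$. Hence (M2) gives
\begin{equation}\label{eq:rest}
\E\xi'^2<\infty,\qquad |B|\le|v|\big(1+\xi'+\max_i\norm{A_i}\big).
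\end{equation}

For a factor $\rho$ and $s>0$ define
\[
Z_n^\rho(s)=\int\norm{S_n}_\rho^s\,d\mu^n,\qquad m_\rho(s)=\inf_{n\ge1}Z^\rho_n(s)^{1/n}\in[0,\infty],
\]
\[
\alpha_\rho=\inf\{s>0:m_\rho(s)\le1\},\qquad \beta_\rho=\sup\{s>0:m_\rho(s)\le1\},
\]
with $\inf\emptyset=\infty$ and $\sup\emptyset=0$. The same notation is used with $V$ or $W$ in place of $\rho$. If $Z_1^\rho(s)<\infty$, then $m_\rho(s)=\lim_n Z_n^\rho(s)^{1/n}$ by submultiplicativity. In the i.i.d.\ case $m_V=\E N\,\kappa$. A factor is \emph{critical} if $\alpha_\rho=\beta_\rho$. Two critical factors, possibly equal, are \emph{twins} if $\norm g_i\asymp\norm g_j$ on $\Gamma$.

Finally, for $1\le p\le2$ and a stopping time $\tau$, put $\varphi(t)=\min(t^2,t^p)$ and
\[
\cE_p(\tau)=\sum_{n\ge1}\int_{\{\tau=n\}}\norm{S_n}_W^p\,d\mu^n,\qquad
\cG_p(\tau)=\sum_{n\ge0}\int_{\{\tau>n\}}\E\varphi(|S_nB|)\,d\mu^n,
\]
where the expectation is over $B$. These quantities involve one sequence of matrices and no tree. For $R\ge1$ let $\tau_R=\inf\{n:\norm{S_n}_W>R\}$.

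\subsection{Statement of main results}

\begin{thm}\label{thm:general}
Assume {\rm(M1)} and {\rm(M2)}. For $1\le p<2$ the following are equivalent:
\begin{enumerate}
\item $Y_n$ converges in $L^p$.
\item $\E\sup_n|Y_n|^p<\infty$.
\item $T$ has a fixed point with mean $v$ and finite $p$-th moment.
\item $\cE_p(\tau)<1$ and $\cG_p(\tau)<\infty$ for some stopping time $\tau$.
\item $\cE_p(\tau_R)\to0$ as $R\to\infty$, and $\cG_p(\tau_R)<\infty$ for all $R\ge1$.
\end{enumerate}
For $p\ge2$, each of {\rm(1)--(3)} holds if and only if $m_W(2)<1$, $m_W(p)<1$ and $\E|Y_n|^p<\infty$ for every $n$.
\end{thm}

The next three theorems make the criterion explicit.

\begin{thm}\label{thm:irr}
Assume {\rm(M1)}, {\rm(M2)} and that $\Gamma$ acts irreducibly on $V$. Write $m=m_V$ and $\alpha=\alpha_V$. Then $Y_n$ converges in $L^1$ if and only if
\[
1<\alpha<2,\qquad\text{or}\qquad\alpha=1\ \text{ and }\ m'(1^-)<0 .
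\]
Suppose this holds. For $1<p<2$, $\E|Y|^p<\infty$ if and only if $p<\alpha$, or $m(p)<1$, or $p=\alpha$ and $m'(\alpha^-)<0$. For $p\ge2$, $\E|Y|^p<\infty$ if and only if $m(p)<1$ and $\E|Y_n|^p<\infty$ for every $n$.
\end{thm}

Theorem \ref{thm:adhoc} is a special case of these two results. When there is a cone, (M2) can be dropped.

\begin{thm}\label{thm:cone}
Assume {\rm(M1)}. Let $\Gamma$ preserve a closed convex cone $\cC$ that contains no line and has $v$ in its interior, and let some element of $\Gamma$ map $\cC\setminus\{0\}$ into the interior of $\cC$. Assume $m_V\not\equiv1$. Then $Y_n$ converges in $L^1$ if and only if
\[
m_V'(1^-)<0\qquad\text{and}\qquad \E|Y_1|\log^+|Y_1|<\infty .
\]
Under {\rm(M2)} the first condition implies the second.
\end{thm}

We shall see that $m_V\not\equiv1$ whenever $\E N>1$ and a.s.\ no $L_u$ vanishes. So Theorem \ref{thm:cone} contains the criterion of \cite{BDGM}. For the exponent $1$ and $\E N<\infty$, it also removes the Furstenberg--Kesten hypothesis from the criterion of \cite{GMX}.

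\begin{thm}\label{thm:red}
Assume $\E N<\infty$ and $\E\xi^2<\infty$, and let $1\le p<2$. Consider the conditions
\begin{itemize}
\item[(a)] $\alpha_j<2$, $\beta_j>p$ and $m_j\not\equiv1$ for every factor $\rho_j$ of $W$;
\item[(b)] $\alpha_i<\beta_j$ for every arrow $i\to j$.
\end{itemize}
If {\rm(a)} and {\rm(b)} hold, then $Y_n$ converges in $L^p$. Conversely, $L^p$ convergence implies {\rm(a)}, and it implies $\alpha_i<\beta_j$ for every arrow $i\to j$ that does not join twins. In particular, if no arrow joins twins, then {\rm(a)} and {\rm(b)} are necessary and sufficient.
\end{thm}

\begin{rem}
(1) When an arrow joins twins, Theorem \ref{thm:general} still decides convergence, but we have no simpler form of its criterion. Example \ref{ex:twins} shows that none exists in terms of the functions $m_j$ and the arrows.

(2) Hypothesis (M2) cannot simply be deleted from Theorem \ref{thm:irr}. By \cite[Theorem 3.1]{ILL}, a scalar cascade with $\E N\log N=\infty$ may converge in $L^p$ although $\alpha=2$.
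\end{rem}

\subsection{The structure of the paper}
Theorem \ref{thm:general} is proved in Section \ref{sec:cascade}. Following an idea that goes back to \cite{DL}, we linearize the equation satisfied by a Laplace transform. We apply it to the conditional variation of the martingale rather than to its limit. Convergence in mean then makes the nonlinear term smaller than the contribution of the first few generations, whatever the matrices are.

In Section \ref{sec:measure} we attach a change of measure to each factor, and in Section \ref{sec:slln} we study matrix products under it. Theorems \ref{thm:irr} and \ref{thm:cone} are proved in Section \ref{sec:irr}, and Theorem \ref{thm:red} in Section \ref{sec:red}. Two algebraic lemmas are left to the appendix.

\section{Mandelbrot's cascades -- proof of Theorem \ref{thm:general}}\label{sec:cascade}

A superscript $(u)$ indicates that a quantity is computed in the subtree rooted at $u$. Thus
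\[
X_n:=Y_n-v=\sum_{|u|<n}L_uB^{(u)}\in W .
\]
We shall explore the tree in small pieces. Fix $0\le r<k$ and list the vertices with $|u|\equiv r \pmod k$, generation by generation, as $u_1,u_2,\dots$. Let $\cH_j$ be generated by $\F_r$ and the first $k$ generations of the subtrees rooted at $u_1,\dots,u_j$. Then $u_j$ and $L_{u_j}$ are $\cH_{j-1}$-measurable, while $X_k^{(u_j)}$ is a copy of $X_k$ independent of $\cH_{j-1}$. Hence
\begin{equation}\label{eq:explore}
M_j=X_r+\sum_{i\le j}L_{u_i}X_k^{(u_i)}
\end{equation}
is a martingale; it is kept constant if the list ends. It passes through all the values $X_{r+nk}$, and $M_j=\E[X_{r+nk}\mid\cH_j]$ for $n\ge j$.

Until the last step of this section, $1\le p<2$. The function $\psi(y)=(1+|y|^2)^{p/2}-1$ is convex and $\psi(y)\asymp\varphi(|y|)$. So Jensen's inequality and the triangle inequality hold for $\varphi(|\cdot|)$ up to constants. The first lemma is a weak type estimate of the kind found in \cite{Bu}.

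\begin{lem}\label{lem:weak}
Every $\R^d$-valued martingale $(M_j,\cH_j)_{j\ge0}$ satisfies
\[
\E\min\Big(1,\sum_{j\ge1}\E\big[\varphi(|M_j-M_{j-1}|)\mid\cH_{j-1}\big]\Big)\le C\sup_j\E\varphi(|M_j|).
\]
\end{lem}

\begin{proof}
For $|y|\le1$ and all $z$ we have
\[
\psi(y+z)-\psi(y)-\langle\nabla\psi(y),z\rangle\ge c\,\varphi(|z|).
\]
For bounded $z$ this holds because the Hessian of $\psi$ is positive definite. For large $z$ it follows from the growth of $\psi$ if $p>1$, and from convexity in $z$ if $p=1$.

Let $\vartheta=\inf\{j\ge0:|M_j|>1\}$ and $K=\sup_j\E\psi(M_j)$. Since $\psi(M_j)$ is a submartingale, $\E\psi(M_{j\wedge\vartheta})\le K$. Therefore $\P(\vartheta<\infty)\le CK$, and the inequality above gives $\E\sum_{1\le j\le\vartheta}\varphi(|M_j-M_{j-1}|)\le CK$. As $\{j\le\vartheta\}\in\cH_{j-1}$, the terms may be replaced by their conditional expectations, and the lemma follows.
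\end{proof}

\begin{lem}\label{lem:span}
There is $c>0$ such that $\P(|bX_d|\ge c\norm b)\ge c$ for all $b\in\End(W)$.
\end{lem}

\begin{proof}
Let $W_k$ be the span of the vectors $gy$, where $y\in\supp B$ and $g$ is the product of a word of length less than $k$. These spaces increase strictly until they become invariant, so $W_d=W$. Suppose $bX_d=0$ a.s. Taking martingale differences in \eqref{eq:explore} with $k=1$ gives $bL_uB^{(u)}=0$ a.s.\ for all $|u|<d$. By continuity $b$ vanishes on $W_d$, so $b=0$. Thus the continuous function $b\mapsto\E\min(1,|bX_d|)$ is bounded away from zero on the unit sphere, which gives the claim.
\end{proof}

\begin{prop}\label{prop:linear}
Assume {\rm(M1)} and {\rm(M2)}. If $Y_n$ converges in $L^p$, then condition {\rm(5)} of Theorem \ref{thm:general} holds, and
\begin{equation}\label{eq:green}
\sum_{n\ge0}\int_{\{\tau_R>n\}}\norm{S_n}_W^2\,d\mu^n<\infty\qquad\text{for all }R\ge1 .
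\end{equation}
\end{prop}

\begin{proof}
Let $X=\lim X_n$. For $b\in\End(W)$ put $\Phi(b)=\E\varphi(|bX_{d+1}|)$. Products such as $ba$ are regarded as endomorphisms of $W$.

{\sc Step 1.} We claim that for $\norm b\le1$,
\begin{equation}\label{eq:Phi}
\norm b^2+\E\varphi(|bB|)+\int\varphi(\norm{ba})\,\mu(da)\le C\,\Phi(b).
\end{equation}
The first two terms are handled by Jensen's inequality and Lemma \ref{lem:span}. For the third, let $I$ be the first index that maximizes $\norm{bA_i}$; terms containing $I$ are zero if $N=0$. In the identity $X_{d+1}=B+\sum_iA_iX_d^{(i)}$, condition on $\F_1$ and $X_d^{(I)}$. This gives $\E\varphi(|bB+bA_IX_d^{(I)}|)\le C\Phi(b)$, and hence $\E\varphi(|bA_IX_d^{(I)}|)\le C\Phi(b)$. By Lemma \ref{lem:span}, $\E\varphi(\norm{bA_I})\le C\Phi(b)$. Separating an index with the largest $\norm{A_i}$ from the others, we get
\[
\sum_i\varphi(\norm{bA_i})\le\varphi(\norm{bA_I})+\norm b^2\xi'^2 .
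\]
Now \eqref{eq:rest} proves \eqref{eq:Phi}.

{\sc Step 2.} Define
\[
D(b)=\sum_u\Phi(bL_u),\qquad f(b)=1-\E e^{-D(b)},
\]
where the sum is over the whole tree. Apply Lemma \ref{lem:weak} to $bM_j$, with $M_j$ as in \eqref{eq:explore}, $k=d+1$ and $r=0,\dots,d$. Since $M_j=\E[X\mid\cH_j]$, we obtain
\[
f(b)\le\E\min(1,D(b))\le C\,\E\varphi(\norm b\,|X|).
\]
As $p<2$ and $\E|X|^p<\infty$, dominated convergence yields
\begin{equation}\label{eq:small}
f(b)=o(\norm b^p)\quad\text{as }b\to0 .
\end{equation}
Since $f\le1$, we also have $f(b)\le C\norm b$ for all $b$.

{\sc Step 3.} Put $f_1(b)=1-\E\prod_i(1-f(bA_i))$. The branching property gives $1-f=e^{-\Phi}(1-f_1)$. In particular $f_1\le f$. Both $f(b)$ and $\Phi(b)$ tend to $0$ with $b$, so for small $b$
\[
f(b)-f_1(b)=(1-e^{-\Phi(b)})(1-f_1(b))\ge\tfrac12\Phi(b).
\]
By Bonferroni's inequality,
\[
f_1(b)\ge\int f(ba)\,\mu(da)-\E\sum_{i<j}f(bA_i)f(bA_j).
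\]
By Step 2, (M2) and dominated convergence, the last expectation is $o(\norm b^2)$. By \eqref{eq:Phi} it is $o(\Phi(b))$. Thus there is $\delta\in(0,1)$ such that
\[
f(b)\ge\int f(ba)\,\mu(da)+\tfrac14\Phi(b)\qquad\text{whenever }\norm b\le\delta .
\]

{\sc Step 4.} Take $b=(\delta/R)\Id$. On $\{\tau_R>n\}$ we have $\norm{bS_n}\le\delta$, so the last inequality can be iterated. Since $f\ge0$, this gives
\[
\sum_{n\ge0}\int_{\{\tau_R>n\}}\Phi(bS_n)\,d\mu^n\le4f(b).
\]
The first two terms of \eqref{eq:Phi} now yield \eqref{eq:green} and $\cG_p(\tau_R)<\infty$. On $\{\tau_R=n\}$ we have $\norm{bS_n}>\delta$, so $\varphi(\norm{bS_n})\ge\delta^{2-p}\norm{bS_n}^p$. The third term of \eqref{eq:Phi} therefore gives $\cE_p(\tau_R)\le CR^pf(b)$, which tends to $0$ by \eqref{eq:small}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
{\sc Step 1.} For every $p\ge1$, (2) implies (1). Moreover (1) implies (3), because $Y=\sum_iA_iY^{(i)}$. Let $Z$ be as in (3), and let $Z_u$ be independent copies of $Z$, independent of the tree. Then $\sum_{|u|=n}L_uZ_u$ has the law of $Z$, and its conditional expectation given $\F_n$ is $Y_n$. So $|Y_n|^p$ is uniformly integrable, and (1) holds.

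{\sc Step 2.} Let $p<2$. By Proposition \ref{prop:linear}, (1) implies (5), and clearly (5) implies (4). We show that (4) implies (2); this does not use (M2).

Read $\tau$ along ancestral lines. Let $\mathcal T$ be the set of vertices with $\tau>|u|$ and $\mathcal L$ the set of those with $\tau=|u|$. Put
\[
U_n=\sum_{|u|<n}|L_uB^{(u)}|^2,\qquad U_{\mathcal T}=\sum_{u\in\mathcal T}|L_uB^{(u)}|^2 .
\]
Separating the terms larger than $1$ from the others gives
\[
U_{\mathcal T}^{p/2}\le1+\sum_{u\in\mathcal T}\varphi(|L_uB^{(u)}|),
\]
so $\E U_{\mathcal T}^{p/2}\le1+\cG_p(\tau)$. Since $\tau\ge1$,
\[
U_n\le U_{\mathcal T}+\sum_{u\in\mathcal L}\norm{L_u}_W^2\,U_{n-1}^{(u)} .
\]
Subadditivity of $t^{p/2}$ and independence give
\[
\E U_n^{p/2}\le1+\cG_p(\tau)+\cE_p(\tau)\,\E U_{n-1}^{p/2}.
\]
As $U_0=0$ and $\cE_p(\tau)<1$, these moments are bounded. Now $\lim_nU_n$ is the quadratic variation of \eqref{eq:explore} with $k=1$. The Burkholder--Davis--Gundy inequality \cite{Bu}, which is valid for $p\ge1$, gives (2).

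{\sc Step 3.} Let $p\ge2$; compare \cite{ILL} for scalars. Here (1) implies (2) by Doob's inequality. Put
\[
y_n=\E\Big(\sum_{|u|=n}\norm{L_u}_W^2\Big)^{p/2}.
\]
If all $Y_n$ lie in $L^p$, then Lemma \ref{lem:span} and Jensen's inequality, applied conditionally on $\F_n$, give
\[
\max\big(Z^W_n(p),\,Z^W_n(2)^{p/2}\big)\le y_n\le C\,\E|Y_{n+d}-Y_n|^p<\infty .
\]
Under (1) the right side tends to $0$, so the stated conditions are necessary.

Conversely, assume these conditions. Rosenthal's inequality for sums of independent nonnegative variables \cite{Bu} gives
\[
y_{n+k}\le C\big(Z^W_k(p)\,y_n+y_k\,Z^W_n(2)^{p/2}\big),
\]
with $C$ depending only on $p$. Choose $k$ with $CZ^W_k(p)\le1/2$. Since $Z^W_n(2)$ decays exponentially, so does $y_n$. Finally $\E|Y_{n+1}-Y_n|^p\le Cy_n\E|B|^p$ by the inequalities of Burkholder and Minkowski, and (1) follows.
\end{proof}

\section{Change of measure}\label{sec:measure}

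In this section and the next, $\rho$ is a non-null factor of $V$, and we drop it from $Z_n$, $m$, $\alpha$ and $\beta$. The construction combines the eigenfunctions of \cite{GL,BDGM} with the connecting words of Feng \cite{Fe}. For finitely many matrices the resulting measures are the Gibbs measures of \cite{FK}. We give proofs because our matrices may be singular and unbounded.

\subsection{Connecting words}
Choose finitely many words, indexed by $e$ and of lengths $l_e\le l_0$, whose products form a basis of the span of $\Gamma$. Let $O_e$ be a bounded neighbourhood of the $e$-th word in $(\supp\mu)^{l_e}$; it has positive $\mu^{l_e}$-measure. We take these neighbourhoods so small that the products $f_e$ of any words $z_e\in O_e$ still form a basis, with uniformly bounded dual basis. Then every seminorm $\norm\cdot'$ on the span of $\Gamma$ satisfies
\begin{equation}\label{eq:basis}
\max_e\norm{f_e}'\ge c\sup_{\norm f\le1}\norm f' .
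\end{equation}
By irreducibility, $b\rho(\Gamma)b'\ne\{0\}$ for nonzero endomorphisms $b,b'$. Compactness and \eqref{eq:basis} give $\max_e\norm{gf_eg'}_\rho\ge c\norm g_\rho\norm{g'}_\rho$. Integrating over $\prod_eO_e$, we obtain
\begin{equation}\label{eq:qm}
\sum_e\int_{O_e}\norm{gS_{l_e}g'}_\rho^s\,d\mu^{l_e}\ge c\,\norm g_\rho^s\norm{g'}_\rho^s,\qquad g,g'\in\Gamma,
\end{equation}
where $c$ is uniform for bounded $s$.

\subsection{The change of measure}

\begin{prop}\label{prop:Q}
Let $Z_1(s)<\infty$. Then $m(s)>0$, and there is a continuous function $h(g)\asymp\norm g_\rho^s$ with $h(\Id)=1$ and
\[
\int h(ga)\,\mu(da)=\int h(ag)\,\mu(da)=m(s)h(g).
\]
The densities $m(s)^{-n}h(S_n)$ with respect to $\mu^n$ define an ergodic $\theta$-invariant probability $\Q^s$ on $\Omega$. If $F$ depends on the first $n$ coordinates, then
\begin{equation}\label{eq:upper}
\Q^s(F\cap\theta^{-n}F')\le C\,\Q^s(F)\,\Q^s(F').
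\end{equation}
Moreover, with $C$ depending only on the connecting words and the constant in \eqref{eq:qm},
\begin{equation}\label{eq:Zn}
m(s)^n\le Z_n(s)\le C\sum_{l=0}^{l_0}m(s)^{n+l}.
\end{equation}
\end{prop}

\begin{proof}
Identify matrices with their images under $\rho$. Consider the operator $P\phi(y)=\int|ay|^s\phi(ay/|ay|)\,\mu(da)$ on continuous functions on the unit sphere. The Schauder--Tychonoff theorem, applied to the normalization of $\nu\mapsto\nu+\nu P$, gives a probability $\nu$ with $\nu P=k\nu$ for some $k\ge0$. The function
\begin{equation}\label{eq:H}
H_s(b)=\int|by|^s\,\nu(dy)\qquad\text{satisfies}\qquad\int H_s(ba)\,\mu(da)=kH_s(b)
\end{equation}
for every linear map $b$ from the factor space to a Euclidean space. The linear forms with $H_s=0$ therefore make up a proper invariant subspace of the dual, which must be $\{0\}$. Hence $H_s(b)\asymp\norm b^s$. Since $\rho$ is not null, $k>0$. Thus $Z_n(s)\asymp k^n$ and $k=m(s)$.

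Let $\nu^*$ be the corresponding measure for the transposed matrices. Both $\supp\nu$ and $\supp\nu^*$ span the space, so a multiple of $\iint|\langle x,gy\rangle|^s\nu^*(dx)\nu(dy)$ has the properties required of $h$. Its two identities give consistency and shift invariance, and $h(gg')\le Ch(g)h(g')$ gives \eqref{eq:upper}.

In the same way \eqref{eq:qm} gives
\[
\sum_{l\le l_0}\Q^s(F\cap\theta^{-n-l}F')\ge c\,\Q^s(F)\,\Q^s(F'),
\]
first for cylinders $F'$ and then for all measurable $F'$. If $F'$ is invariant, it follows that $\Q^s(F\cap F')\ge c\,\Q^s(F)\Q^s(F')$ for all measurable $F$. Taking for $F$ the complement of $F'$ proves ergodicity.

Finally \eqref{eq:qm} gives $\sum_{l\le l_0}Z_{n+l+n'}(s)\ge cZ_n(s)Z_{n'}(s)$. Divide by $m(s)^{n'}$ and take the upper limit in $n'$. Since $\limsup_{n'}Z_{n'}(s)m(s)^{-n'}$ is positive and finite, \eqref{eq:Zn} follows.
\end{proof}

We write $\E^s$ for expectation under $\Q^s$, and use the same symbols for the two-sided stationary extension.

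\begin{lem}\label{lem:m}
\begin{enumerate}
\item Let $m_K$ be defined as $m$, with $\mu$ restricted to $\{\norm a<K\}$. Then $m_K(s)\uparrow m(s)$ as $K\to\infty$. Moreover $m(s)<\infty$ if and only if $Z_1(s)<\infty$.
\item The function $\log m$ is convex. If $0<\alpha<\infty$, then $m(\alpha)=1$.
\item If $m=1$ on a nondegenerate interval, then $\norm g_\rho\asymp1$ for all $g\in\Gamma$ with $\rho(g)\ne0$, and $m\equiv1$. In all other cases $m<1$ on $(\alpha,\beta)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For large $K$ the restriction does not affect the sets $O_e$. Hence Proposition \ref{prop:Q} applies to it, with a constant in \eqref{eq:Zn} that does not depend on $K$. With $m_\infty=\lim_Km_K(s)\le m(s)$, monotone convergence gives $Z_n(s)\le C\sum_{l\le l_0}m_\infty^{n+l}$. Both claims follow.

(2) Since $\mu$ is finite, $m(s)<\infty$ implies that $m$ is finite on $(0,s]$. Convexity follows from H\"older's inequality. Either $\{m\le1\}=\{\alpha\}$ or $m$ is continuous at $\alpha$, so $m(\alpha)\le1$. If $m(\alpha)<1$, convexity would give $m<1$ slightly to the left of $\alpha$.

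(3) Compare \cite{FLS}. Let $s<t$ lie in the interval. The Hellinger integral of the $n$-dimensional marginals of $\Q^s$ and $\Q^t$ is at least $cZ_n(\frac{s+t}2)\ge c$. So these ergodic measures are not singular, and they coincide. Comparing their continuous densities gives $\norm g_\rho^s\asymp\norm g_\rho^t$ on $\Gamma$, which proves the first assertion. The second follows by convexity.
\end{proof}

\section{Strong law of large numbers}\label{sec:slln}

For $m(s)<\infty$ let $\lambda(s)=m'(s^-)/m(s)\in(-\infty,\infty]$. The next result extends the law of large numbers of \cite{BDGM} and the derivative formula of \cite{FK}. It assumes no logarithmic moments.

\begin{prop}\label{prop:slln}
Let $m(s)<\infty$. Then $\frac1n\log\norm{S_n}_\rho\to\lambda(s)$, $\Q^s$-a.s. Moreover:
\begin{enumerate}
\item if $\lambda(s)<\infty$, then $\int\norm a_\rho^s\log^+\norm a_\rho\,\mu(da)<\infty$;
\item if $m$ is finite near $s$, then it is differentiable at $s$;
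\item if $\norm{S_n}_\rho\to0$, $\Q^s$-a.s., then $\lambda(s)<0$.
\end{enumerate}
\end{prop}

\begin{proof}
By the definition of $\Q^s$,
\[
\Q^s\Big(\norm{S_n}_\rho\le e^{-Kn}\prod_{k\le n}\max(1,\norm{a_k}_\rho)\Big)
\le C\Big(\frac{e^{-Ks}}{m(s)}\int\max(1,\norm a_\rho)^s\,\mu(da)\Big)^n .
\]
This is summable for large $K$. So a.s., for large $n$,
\[
\log\norm{S_n}_\rho\ge\sum_{k\le n}\log^+\norm{a_k}_\rho-Kn .
\]
By the theorems of Kingman and Birkhoff, $\frac1n\log\norm{S_n}_\rho$ converges a.s.\ to a constant $\ell\in(-\infty,\infty]$, which is finite exactly when $\E^s\log^+\norm{a_1}_\rho<\infty$.

Fix $t>0$. For large $n$, \eqref{eq:Zn} gives
\[
\E^s\norm{S_n}_\rho^{-t/n}\asymp\Big(\frac{m(s-t/n)}{m(s)}\Big)^n,
\]
with constants independent of $t$. The right side tends to $e^{-t\lambda(s)}$. The same estimate with $2t$ shows that the variables on the left are bounded in $L^2$, so their means tend to $e^{-t\ell}$. Thus $e^{-t\ell}\asymp e^{-t\lambda(s)}$ for all $t>0$, and $\ell=\lambda(s)$. This also proves (1). Under the hypothesis of (2) we may take $t<0$, which identifies $\ell$ with the right derivative of $\log m$.

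In (3) we have $\ell\le0$, so $\log^+\norm{a_1}_\rho$ is integrable. We then use \cite[Lemma 3.4]{BP}: if a stationary ergodic sequence of matrices has integrable $\log^+$ norm and its products tend to zero a.s., then its top Lyapunov exponent is negative.
\end{proof}

The next estimate replaces the duality argument for killed random walks that is used in \cite{KM} for scalars.

\begin{lem}\label{lem:shell}
Let $0<\alpha<\infty$. For each $R\ge1$,
\[
\sup_{r>0}\ \sum_{n\ge0}\Q^\alpha\Big(\max_{k\le n}\norm{S_k}_\rho\le R,\ \ \frac r2<\norm{S_n}_\rho\le r\Big)<\infty .
\]
Consequently, if $\sup_n\norm{S_n}_\rho<\infty$, $\Q^\alpha$-a.s., then $\lambda(\alpha)<0$.
\end{lem}

\begin{proof}
On the event in the sum, $\norm{a_{k+1}\cdots a_n}_\rho>r/(2R)$ for all $k\le n$. Put $S'_n=a_{-n+1}\cdots a_0$. By stationarity, the sum is at most the expected number of $n$ with
\begin{equation}\label{eq:counted}
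\norm{S'_n}_\rho\le r\qquad\text{and}\qquad\min_{k\le n}\norm{S'_k}_\rho>\frac r{2R}.
\end{equation}

For every $\eps>0$ some word has a product $z$ with $0<\norm z_\rho<\eps$. Otherwise $Z_n(t)\le\eps^{t-\alpha}Z_n(\alpha)$ for $t<\alpha$, contradicting the definition of $\alpha$. Let $O$ be a neighbourhood of this word on which $\norm z_\rho$ stays below $\eps$ and away from $0$.

Condition on $a_{-n+1},\dots,a_0$ and put $g=S'_n$. The preceding $l$ letters then have density $h(S_lg)/h(g)$ with respect to $\mu^l$. By \eqref{eq:qm}, with conditional probability at least some $\delta>0$ independent of $g$, the preceding letters form a word of $O$ followed by a word of some $O_e$. In that case $\norm{S'_{n+l}}_\rho\le C\eps\norm g_\rho$ for some $l\le l_1$, where $l_1$ is fixed and $C$ does not depend on $\eps$. Choose $C\eps\le1/(2R)$. Then, whenever \eqref{eq:counted} holds at time $n$, with conditional probability at least $\delta$ it fails at all times from $n+l_1$ on. The expected number of such times is therefore at most $l_1/\delta$.

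For the last assertion, note that a bounded sequence $\norm{S_n}_\rho$ a.s.\ visits each dyadic interval only finitely often. So it tends to $0$, and Proposition \ref{prop:slln}(3) applies.
\end{proof}

Given a set $\cB$ of words, call a time $n$ of the two-sided sequence \emph{good} if $(a_{k+1},\dots,a_n)\in\cB$ for all $k\le n$.

\begin{lem}\label{lem:drift}
Let $\rho$ be a factor of $W$, let $s>p$ and $1\le m(s)<\infty$, and let $\cE_p(\tau)<1$. Suppose that time $0$ is good with positive $\Q^s$-probability, and that
\[
\cN=\#\{0\le n<\tau:(a_1,\dots,a_n)\in\cB\}
\]
satisfies $\E^s\cN<\infty$. Then $\lambda(s)>0$.
\end{lem}

\begin{proof}
Put $t_0=0$ and $t_{j+1}=t_j+\tau\circ\theta^{t_j}$. On $\{t_j<\infty\}$, the number of good times in $[t_j,t_{j+1})$ is at most $\cN\circ\theta^{t_j}$. By \eqref{eq:upper} its mean is bounded uniformly in $j$. By ergodicity, good times have positive density. Hence all $t_j$ are finite, and Fatou's lemma gives $\liminf_jt_j/j<\infty$ a.s. Since $m(s)\ge1$,
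\[
\E^s\norm{S_{t_j}}_\rho^{p-s}\le C\,\cE_p(t_j)\le C\,\cE_p(\tau)^j .
\]
By the Borel--Cantelli lemma, $\liminf_j\frac1j\log\norm{S_{t_j}}_\rho>0$ a.s. Proposition \ref{prop:slln} now gives $\lambda(s)>0$.
\end{proof}

\section{Proofs of Theorems \ref{thm:irr} and \ref{thm:cone}}\label{sec:irr}

Let $1\le p<2$. We say that a factor satisfies $(\cK_p)$ if one of the following holds:
\begin{itemize}
\item[(i)] $m(s)<1$ for some $s\in[p,2]$;
\item[(ii)] $p<\alpha<2$;
\item[(iii)] $\alpha=p$ and $m'(p^-)<0$.
\end{itemize}

\begin{prop}\label{prop:nec}
Assume {\rm(M1)} and {\rm(M2)}. If $Y_n$ converges in $L^p$, then every factor $\rho$ of $W$ satisfies $(\cK_p)$.
\end{prop}

\begin{proof}
We use only \eqref{eq:green} and $\cE_p(\tau_R)\to0$. Suppose that (i) fails; then $\rho$ is not null.

{\sc Step 1.} We show that $m(s)=1$ for some $s\in[p,2]$. Suppose $m>1$ on $[p,2]$. By Lemma \ref{lem:m}(1), the compact sets $\{s\in[p,2]:m_K(s)\le1\}$ decrease to the empty set, so they are empty for large $K$. Restricting $\mu$ preserves the two properties that we use. We may therefore assume that $m$ is finite everywhere, hence differentiable.

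Let $s$ minimize $m$ on $[p,2]$. Then $m(s)>1$, $(2-s)\lambda(s)\ge0$ and $(p-s)\lambda(s)\ge0$. By Proposition \ref{prop:slln}, $\Q^s$-a.s.,
\[
m(s)^n\norm{S_n}_\rho^{2-s}\to\infty\qquad\text{and}\qquad m(s)^n\norm{S_n}_\rho^{p-s}\to\infty .
\]
By \eqref{eq:green}, $\E^s\sum_{n<\tau_R}m(s)^n\norm{S_n}_\rho^{2-s}<\infty$, so $\tau_R<\infty$ a.s. Consequently
\[
\cE_p(\tau_R)\ge c\,\E^s\big[m(s)^{\tau_R}\norm{S_{\tau_R}}_\rho^{p-s}\big]\ge c\,\E^s\inf_n m(s)^n\norm{S_n}_\rho^{p-s}>0 .
\]
The lower bound does not depend on $R$, a contradiction.

{\sc Step 2.} Return to the original $\mu$, and let $s$ be the least point of $[p,2]$ with $m(s)=1$. If $p<s<2$, convexity gives $\alpha=s$, which is (ii).

If $s=2$, then $\lambda(2)\le0$, and \eqref{eq:green} says that $\E^2\tau_R<\infty$. Take $R$ large and let $\cB$ consist of all words. Lemma \ref{lem:drift} gives $\lambda(2)>0$, a contradiction.

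If $s=p$, then $\Q^p(\tau_R<\infty)\le C\cE_p(\tau_R)\to0$. By \eqref{eq:green}, $\sum_n\norm{S_n}_\rho^{2-p}<\infty$ a.s.\ on $\{\tau_R=\infty\}$. Thus $\norm{S_n}_\rho\to0$ a.s., and $m'(p^-)<0$ by Proposition \ref{prop:slln}(3). Then $\alpha=p$, which is (iii).
\end{proof}

A factor $\rho$ of $V$ is \emph{dominant} if $\norm g\le C\norm g_\rho$ on $\Gamma$. In that case $m_\rho=m_V$.

\begin{prop}\label{prop:suff}
Assume {\rm(M1)}. Let $\rho$ be a dominant factor that satisfies {\rm(ii)} or {\rm(iii)}, and let $\E|B|^\alpha\log^+|B|<\infty$. Then $Y_n$ converges in $L^p$.
\end{prop}

\begin{proof}
Let $\tau=\inf\{n:\norm{S_n}_\rho>R\}$. Since $m(\alpha)=1$,
\[
\cE_p(\tau)\le C\,\E^\alpha\big[\norm{S_\tau}_\rho^{p-\alpha};\tau<\infty\big]\le CR^{p-\alpha}\,\Q^\alpha(\tau<\infty).
\]
This tends to $0$ as $R\to\infty$: in case (ii) because $p<\alpha$, and in case (iii) because $\lambda(\alpha)<0$. Fix $R$ with $\cE_p(\tau)<1$. By Lemma \ref{lem:shell},
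\[
\cG_p(\tau)\le C\sum_{j\ge0}2^{j\alpha}\,\E\varphi(2^{-j}|B|)\le C\,\E\big[1+|B|^\alpha(1+\log^+|B|)\big]<\infty .
\]
Here we used $p\le\alpha$ for the terms with $2^j\le|B|$, and $\alpha<2$ for the others. So condition (4) of Theorem \ref{thm:general} holds, and it implies convergence without (M2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
Here $W=V$ is the only factor. For $1\le p<2$ we claim that $L^p$ convergence is equivalent to $(\cK_p)$. Necessity is Proposition \ref{prop:nec}. If (i) holds, then $\E|B|^s<\infty$ by \eqref{eq:rest}. The choice $\tau\equiv\infty$ then gives $\cE_p(\tau)=0$ and $\cG_p(\tau)\le\E|B|^s\sum_nZ_n(s)<\infty$. If (ii) or (iii) holds, then $\lambda(\alpha)\le0$. So $\E|B|^\alpha\log^+|B|<\infty$ by Proposition \ref{prop:slln}(1) and \eqref{eq:rest}, and Proposition \ref{prop:suff} applies.

From $|v|=|\E Y_n|\le Z_n(1)|v|$ we get $m(1)\ge1$. Hence, for $p=1$, condition (i) and convexity give $1\le\alpha<2$, with $m'(1^-)<0$ if $\alpha=1$. This proves the first assertion.

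Suppose now that $Y_n$ converges in $L^1$. Then $\E|Y|^p<\infty$ is equivalent to $L^p$ convergence. Let $1<p<2$. By convexity, (i) implies $m(p)<1$ if $p>\alpha$, and it implies (iii) if $p=\alpha$. So $(\cK_p)$ takes the stated form. For $p\ge2$, $m(p)<1$ implies $m(2)<1$ by convexity, and we apply Theorem \ref{thm:general}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
Fix $w$ in the interior of the dual cone. Then $\norm g\asymp\langle w,gv\rangle$ on $\Gamma$. Hence $|Y_n|\asymp\sum_{|u|=n}\norm{L_u}$ and $m_V(1)=1$. By Lemma \ref{lem:dominant} there is a dominant factor $\rho$, so $m=m_\rho=m_V$. If $m\equiv1$ and a.s.\ no $L_u$ vanishes, Lemma \ref{lem:m}(3) gives $Z_n(1)\asymp(\E N)^n$, so $\E N=1$. This justifies the comment after the theorem.

If $m'(1^-)<0$, then $\alpha=1$, and sufficiency is Proposition \ref{prop:suff}. The last assertion of the theorem follows from Proposition \ref{prop:slln}(1) and \eqref{eq:rest}.

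For necessity we use the spine construction of \cite{Ly}, with the function $h$ for $s=1$. Suppose that $Y_n$ converges in $L^1$. Then the martingale $\widehat M_n=\sum_{|u|=n}h(L_u)\asymp|Y_n|$ is uniformly integrable. Let $\widehat\P$ be the law of a weighted tree with a ray $(u_n)$, defined by
\[
\widehat\P(F\cap\{u_n=u\})=\E[h(L_u);F],\qquad F\in\F_n .
\]
The weights along the ray have law $\Q^1$. The law of the tree is absolutely continuous with respect to $\P$, so $\sup_n\widehat M_n<\infty$, $\widehat\P$-a.s. In particular $\sup_n\norm{S_n}_\rho<\infty$, $\Q^1$-a.s., and $\lambda(1)\le0$. If $\alpha<1$, Lemma \ref{lem:m}(3) and convexity would give $\lambda(1)>0$. Hence $\alpha=1$, and $m'(1^-)<0$ by Lemma \ref{lem:shell}.

Let $\xi_n=\xi^{(u_n)}$ and choose $K>0$ with $e^K>\E N$. Then
\[
\widehat\P\Big(\sum_ih(L_{u_ni})\le e^{-Kn}\xi_n\Big)\le e^{-Kn}(\E N)^n\,\E\xi
\]
is summable. So a.s.\ $\widehat M_{n+1}>e^{-Kn}\xi_n$ for large $n$, and only finitely many of the events $E_n=\{\xi_n>e^{(K+1)n}\}$ occur. The properties of $h$ give
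\[
\widehat\P(E_n)=\E\Big[\sum_ih(A_i);\ \xi>e^{(K+1)n}\Big],\qquad
\widehat\P(E_n\cap E_{n'})\le C\,\widehat\P(E_n)\widehat\P(E_{n'})\quad(n\ne n').
\]
By the Kochen--Stone lemma \cite{KS}, $\sum_n\widehat\P(E_n)<\infty$. Since $\sum_ih(A_i)\asymp\xi\asymp|Y_1|$, this means that $\E|Y_1|\log^+|Y_1|<\infty$.
\end{proof}

\section{Proof of Theorem \ref{thm:red}}\label{sec:red}

\subsection{Sketch of the proof}
For sufficiency we expand $S_n$ according to the factors it passes through. We then build a Lyapunov function whose exponent increases along the arrows. For necessity we consider words that are typical for $\rho_i$ up to some time and typical for $\rho_j$ afterwards. If $\alpha_i\ge\beta_j$, too many of them reach the level $R$. To count them we must locate the switching time up to a bounded error, and this is possible unless the two factors are twins.

Throughout this section $\E\xi^2<\infty$. So (M2) holds, $\E|B|^2<\infty$, and every $m_j$ is finite on $(0,2]$ and differentiable on $(0,2)$. By Lemma \ref{lem:m}, a factor satisfies $(\cK_p)$ if and only if $\alpha<2$, $\beta>p$ and $m\not\equiv1$. Hence Proposition \ref{prop:nec} shows that (a) is necessary.

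\subsection{Sufficiency}
Assume (a) and (b). Write $a|_W=\sigma(a)+\sigma'(a)$, with $\sigma(a)\in\cS$ and $\sigma'(a)\in\cJ$.

{\sc Step 1, expansion.} For a sequence of indices $\bj=(j_0,\dots,j_r)$ with $r<d$, put $\bj^-=(j_0,\dots,j_{r-1})$. Consider families $x=(x_\bj)$ with $x_\bj\in\cA\pi_{j_r}$, and define
\[
(x\cdot a)_\bj=x_\bj\,\sigma(a)+x_{\bj^-}\,\sigma'(a)\,\pi_{j_r}.
\]
Here and below, terms containing $\bj^-$ are absent if $r=0$. Let $x(0)_\bj=\pi_{j_0}$ if $r=0$ and $x(0)_\bj=0$ otherwise, and put $x(n)=x(n-1)\cdot a_n$. Since $\cJ^d=0$, induction gives
\[
S_n|_W=\sum_\bj x(n)_\bj .
\]
For $r\ge1$, the component $x(n)_\bj$ lies in $\pi_{j_0}\cJ\pi_{j_1}\cdots\cJ\pi_{j_r}$. It therefore vanishes unless $j_l\to j_{l'}$ for all $l<l'$. We keep only the sequences with this property, and equip the space of families with a Euclidean norm.

{\sc Step 2, exponents.} Put $\alpha_\bj=\max(p,\alpha_{j_0},\dots,\alpha_{j_r})<2$. If $\rho_{j_r}$ is critical, (a) and (b) show that $\alpha_\bj=\alpha_{j_r}$ and that this number exceeds $p$ and $\alpha_{\bj^-}$. In this case put $s_\bj=\alpha_\bj$. Otherwise $\alpha_\bj<\beta_{j_r}$, and we put $s_\bj=\alpha_\bj+(r+1)\eps$. For small $\eps>0$ we then have
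\[
p<s_\bj<2,\qquad s_{\bj^-}<s_\bj,
\]
and $m_{j_r}(s_\bj)<1$ in the non-critical case. Let $q_\bj=(1+\eps')s_\bj$, with $\eps'>0$ so small that all $q_\bj<2$ and
\begin{equation}\label{eq:gamma}
\gamma_\bj:=\frac1{q_{\bj^-}}+\frac{s_\bj-1}{q_\bj}=\frac{1+1/s_{\bj^-}-1/s_\bj}{1+\eps'}>1 .
\end{equation}

{\sc Step 3, the Lyapunov function.} As an $\cS$-module, $\pi_jW$ is a direct sum of copies of $\rho_j$. Summing the functions \eqref{eq:H} over these copies, we get for $1\le s\le2$ a function $H_{j,s}$ on $\cA\pi_j$. It is the $s$-th power of a norm, and
\[
\int H_{j,s}(y\sigma(a))\,\mu(da)=m_j(s)H_{j,s}(y).
\]
For a null factor any norm will do. With $j=j_r$, put $F_\bj=H_{j,s_\bj}-H_{j,q_\bj}$ if $\rho_j$ is critical, and $F_\bj=H_{j,s_\bj}$ otherwise. In the critical case $m_j(s_\bj)=1<m_j(q_\bj)$. So in both cases, for $|x|\le1$,
\[
\int F_\bj(x_\bj\sigma(a))\,\mu(da)\le F_\bj(x_\bj)-c|x_\bj|^{q_\bj}.
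\]
Let $\Delta(x)=\sum_\bj|x_\bj|^{q_\bj}$. Since $|H_{j,s}(y+z)-H_{j,s}(y)|\le C|z|(|y|+|z|)^{s-1}$, we have for small $x$
\[
\int\big|F_\bj((x\cdot a)_\bj)-F_\bj(x_\bj\sigma(a))\big|\,\mu(da)\le C|x_{\bj^-}|\big(|x_\bj|+|x_{\bj^-}|\big)^{s_\bj-1}\le C\Delta(x)^{\gamma_\bj}.
\]
By \eqref{eq:gamma} this is $o(\Delta(x))$. Also $\int|x\cdot a|^2\mu(da)\le C|x|^2=o(\Delta(x))$. As $s_\bj<q_\bj<2$, we can choose $K$ such that
\[
F(x):=\sum_\bj F_\bj(x_\bj)+K|x|^2\ge|x|^2\qquad\text{for all }x .
\]
The preceding estimates give a $\delta>0$ with
\[
\int F(x\cdot a)\,\mu(da)\le F(x)-|x|^2\qquad\text{for }|x|\le\delta .
\]

{\sc Step 4.} For small $t>0$ let $\tau=\inf\{n:t|x(n)|>\delta\}$. Iterating the last inequality, we get
\[
t^2\sum_n\int_{\{\tau>n\}}|x(n)|^2\,d\mu^n+\sum_n\int_{\{\tau=n\}}F(tx(n))\,d\mu^n\le F(tx(0))=o(t^p)
\]
as $t\to0$. Since $\norm{S_n}_W\le C|x(n)|$, the first sum gives $\cG_p(\tau)<\infty$. On $\{\tau=n\}$ we have $F(tx(n))\ge\delta^{2-p}t^p|x(n)|^p$, so the second gives $\cE_p(\tau)\to0$ as $t\to0$. Theorem \ref{thm:general} now yields convergence in $L^p$. \qed

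\subsection{Necessity}
Suppose that $Y_n$ converges in $L^p$, and let $i\to j$ be an arrow with $\alpha_i\ge\beta_j$. We must show that it joins twins.

Put $s=\beta_j$. By (a), $p<s\le\alpha_i<2$, and neither factor is null. By convexity,
\begin{equation}\label{eq:signs}
m_j(s)=1\le m_i(s),\qquad\lambda_i(s)\le0\le\lambda_j(s).
\end{equation}
Let $\Q_i,\Q_j$ be the measures $\Q^s$ of the two factors, and let $d_i,d_j$ be their densities, regarded as functions of words.

If $\Q_i=\Q_j$, then $m_i(s)^{-n}\norm{S_n}_i^s\asymp\norm{S_n}_j^s$ for all words. Hence $s\lambda_i(s)=\log m_i(s)+s\lambda_j(s)$. By \eqref{eq:signs} all three terms vanish. So the two norms are equivalent on $\Gamma$, and $m_i=m_j$ has minimum $1$. By Lemma \ref{lem:m}(3) the factors are critical, hence twins. It remains to derive a contradiction from $\Q_i\neq\Q_j$.

{\sc Step 1, locating the switch.} The two measures are ergodic, so they are singular, both on the future and on the past. Therefore $(d_i/d_j)(a_1,\dots,a_n)\to0$, $\Q_j$-a.s., and $(d_j/d_i)(a_{-n+1},\dots,a_0)\to0$, $\Q_i$-a.s.

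Given an integer $K$, call a word \emph{forward} if $d_i<d_j$ on all its prefixes of length at least $K$. Let $\cB$ be the set of words such that $d_j<d_i$ on all suffixes of length at least $K$. Put
\[
\Omega'=\{\omega\in\Omega:\text{ all prefixes of $\omega$ are forward, and }\sup_k\norm{S_k(\omega)}_j=\infty\}.
\]
The supremum is infinite with positive $\Q_j$-probability. This is clear if $\lambda_j(s)>0$. If $\lambda_j(s)=0$, then $\rho_j$ is critical, $s=\alpha_j$, and Lemma \ref{lem:shell} applies. We can thus fix $K$ such that $\Q_j(\Omega')>0$ and time $0$ is good for $\cB$ with positive $\Q_i$-probability.

Call a word \emph{marked} if it becomes forward after deleting at most $l_0$ initial letters. A \emph{cut} of $(a_1,\dots,a_k)$ is an $n<k$ such that $(a_1,\dots,a_n)\in\cB$ and $(a_{n+1},\dots,a_k)$ is marked. If two cuts satisfied $n'\ge n+K+l_0$, then for some $l\le l_0$ the word $(a_{n+l+1},\dots,a_{n'})$ would have both $d_i<d_j$ and $d_j<d_i$. So every word has at most $K+l_0$ cuts.

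Fix $R$ with $\cE_p(\tau_R)<1$. By \eqref{eq:green} and $\int\norm a^2\mu(da)<\infty$, we have $\cE_2(\tau_R)<\infty$. For $g\in\Gamma$ with $\norm g_W\le R$, put $\tau^g=\inf\{k:\norm{gS_k}_W>R\}$ and
\[
\Psi(g)=\sum_{k\ge1}\int_{\{\tau^g=k,\ (a_1,\dots,a_k)\text{ marked}\}}\norm{gS_k}_W^2\,d\mu^k .
\]
Splitting words at their cuts gives
\begin{equation}\label{eq:cuts}
\sum_{n\ge0}\int_{\{\tau_R>n\}\cap\cB}\Psi(S_n)\,d\mu^n\le(K+l_0)\,\cE_2(\tau_R)<\infty .
\end{equation}

{\sc Step 2.} We claim that $\Psi(g)\ge c\norm g_i^s$. We may assume $\norm g_i\ne0$. For $z_e\in O_e$ and $\omega\in\Omega'$, let $t_e$ be the value of $\tau^g$ on the concatenation $z_e\omega$, and let $k_e=(t_e-l_e)^+$. Put
\[
\chi_e(z_e,\omega)=\frac{\norm{gS_{t_e}(z_e\omega)}_W^2}{\norm{S_{k_e}(\omega)}_j^s},
\]
with $\chi_e=0$ if $t_e=\infty$. All prefixes of $z_e\omega$ are marked, $\mu$ is finite, and $d_j\le C\norm{S_k}_j^s$ on words of length $k$. Hence
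\begin{equation}\label{eq:chi}
\int_{O_e}\int_{\Omega'}\chi_e\,d\Q_j\,d\mu^{l_e}\le C\,\Psi(g).
\end{equation}

Now fix $\omega\in\Omega'$ and one word $z_e\in O_e$ for each $e$, with products $f_e$. By Lemma \ref{lem:link} and \eqref{eq:basis},
\[
\max_e\norm{gf_eS_k(\omega)}_W\ge c\,\norm g_i\norm{S_k(\omega)}_j\qquad\text{for all }k .
\]
The right side is unbounded in $k$, so $k_*=\min_ek_e$ is finite. If $k_*=0$, then some $\chi_e\ge R^2\ge\norm g_i^s$. If $k_*\ge1$, choose $e$ that maximizes $\norm{gf_eS_{k_*}(\omega)}_W$. This maximum exceeds $R\ge1$, so $k_e=k_*$ and
\[
\chi_e\ge\frac{\norm{gf_eS_{k_*}(\omega)}_W^s}{\norm{S_{k_*}(\omega)}_j^s}\ge c\,\norm g_i^s .
\]
In either case $\sum_e\chi_e\ge c\norm g_i^s$. Integrating over $\prod_eO_e\times\Omega'$ and using \eqref{eq:chi} proves the claim.

{\sc Step 3.} By \eqref{eq:cuts}, Step 2 and $m_i(s)\ge1$, the variable $\cN$ of Lemma \ref{lem:drift}, formed with $\tau_R$ and $\cB$, is $\Q_i$-integrable. That lemma gives $\lambda_i(s)>0$, which contradicts \eqref{eq:signs}. \qed

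\subsection{An arrow between twins}

\begin{ex}\label{ex:twins}
In the construction of Example \ref{ex:intro}, take $\eta=\eta(\frac32,\frac32)$ and
\[
G=\eta\begin{pmatrix}1&\log\eta\\0&1\end{pmatrix}\qquad\text{or}\qquad G=\eta\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
In both cases the algebra $\cA$ is the same. It has one factor $\rho$, given by $\eta$, with $\alpha=\beta=3/2$, and the arrow $1\to1$.

In the first case $\norm{S_n}_W\asymp y(1+|\log y|)$, where $y=\norm{S_n}_\rho$. Let $\tau$ be the first time at which $y>R$. Then $\cE_1(\tau)\le C\sup_{y>R}y^{-1/2}(1+\log y)\to0$, and Lemma \ref{lem:shell} gives $\cG_1(\tau)\le C_R\sum_j2^{-j/2}(1+j)^2<\infty$. So the cascade converges in $L^1$.

In the second case $\norm{L_u}_W\ge|u|\,\norm{L_u}_\rho$. The variables $\ell_u=-\frac32\log\norm{L_u}_\rho$ form a binary Gaussian branching random walk with $\E\sum_{|u|=1}e^{-\ell_u}=1$ and $\E\sum_{|u|=1}\ell_ue^{-\ell_u}=0$. By \cite[Theorem 1.2]{HS}, $\liminf_n\min_{|u|=n}\ell_u/\log n=1/2$ a.s. Hence $\max_{|u|=n}\norm{L_u}_\rho\ge n^{-1/2}$ infinitely often, and $\sup_u\norm{L_u}_W=\infty$ a.s. It follows that $\cE_1(\tau_R)\ge R$ for all $R$. So the cascade does not converge in $L^1$.
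\end{ex}

\appendix

\section{Proofs of technical results}

\begin{lem}\label{lem:dominant}
Under the hypotheses on the cone in Theorem \ref{thm:cone}, $V$ has a dominant factor.
\end{lem}

\begin{proof}
Let $f\in\Gamma$ map $\cC\setminus\{0\}$ into the interior of $\cC$, and let $w$ be interior to the dual cone. By compactness there is $c>0$ with $fy-c\langle w,y\rangle v\in\cC$ for all $y\in\cC$. Since $\norm g\asymp\langle w,gv\rangle$, we obtain
\[
\norm{gfg'}\ge c\norm g\norm{g'},\qquad g,g'\in\Gamma .
\]
Iteration shows that the spectral radius of $gf$ is at least $c\norm g$. The spectral radius is attained on one of the factors $\varrho_1,\dots,\varrho_k$ of $V$, so $\max_l\norm g_{\varrho_l}\ge c\norm g$ on $\Gamma$.

Suppose that no factor is dominant. For each $\eps>0$ we can then choose $g_l\in\Gamma$ with $\norm{g_l}_{\varrho_l}<\eps\norm{g_l}$. The nonzero element $g=g_1fg_2\cdots fg_k$ satisfies $\norm g_{\varrho_l}\le C\eps\norm g$ for all $l$. This is impossible for small $\eps$.
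\end{proof}

\begin{lem}\label{lem:link}
If $i\to j$, then for all $g,g'\in\cA$,
\[
\sup\{\norm{gfg'}_W:\ f\in\cA,\ \norm f_W\le1\}\ge c\,\norm g_i\norm{g'}_j .
\]
\end{lem}

\begin{proof}
Let $k$ be maximal with $\pi_i\cJ^k\pi_j\neq\{0\}$, and take $x\neq0$ in this space. Then $\pi_i\cJ x=x\cJ\pi_j=\{0\}$. Let $b$ be the $\cS_i$-component of $g$ and $b'$ the $\cS_j$-component of $g'$, so that $\norm b\asymp\norm g_i$ and $\norm{b'}\asymp\norm{g'}_j$. For $y\in\cS_i$ and $y'\in\cS_j$,
\[
\pi_i\,g\,(yxy')\,g'\,\pi_j=b\,yxy'\,b' .
\]
If $b,b'\neq0$, the right side cannot vanish for all $y,y'$. Indeed, $b$ and $b'$ generate the simple algebras $\cS_i$ and $\cS_j$ as two-sided ideals, so we would get $x=\pi_ix\pi_j=0$. By compactness and homogeneity, the supremum of $\norm{byxy'b'}$ over $\norm y,\norm{y'}\le1$ is at least $c\norm b\norm{b'}$. This proves the lemma.
\end{proof}

\section{List of symbols}

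\noindent
\begin{tabular}{ll}
$B$, $X_n$ & $B=Y_1-v$, $X_n=Y_n-v$\\
$\cE_p(\tau)$, $\cG_p(\tau)$ & the two sums in the criterion of Theorem \ref{thm:general}\\
$\varphi$ & $\varphi(t)=\min(t^2,t^p)$\\
$\Gamma$, $W$ & products of words; span of $\Gamma\supp B$\\
$h$, $\Q^s$ & harmonic function and change of measure of a factor\\
$i\to j$ & $\pi_i\cJ\pi_j\ne\{0\}$\\
$m$, $\alpha$, $\beta$, $\lambda$ & growth function; endpoints of $\{m\le1\}$; left derivative of $\log m$\\
$\mu$, $S_n$ & intensity measure of the weights; $S_n=a_1\cdots a_n$\\
$O_e$, $l_e$ & sets of connecting words and their lengths\\
$\tau_R$ & first $n$ with $\norm{S_n}_W>R$\\
$\xi$, $\xi'$ & $\sum_i\norm{A_i}$; the same sum without its largest term
\end{tabular}

\end{document}
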